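\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{subsection}

\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\FF{\mathbb{F}}
\def\KK{\mathbb{K}}
\def\II{\mathcal{I}}
\def\DD{\mathcal{D}}
\def\OO{\mathcal{O}}
\def\pp{\mathfrak{p}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Optimal Fourier decay, regularity, and restriction for well-approximable $p$-adic numbers and matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine exactly which monotone rates of Fourier decay are attained by measures on the $\tau$-well-approximable $p$-adic $m\times n$ matrices. The criterion is the divergence of a series. For numbers, the rate $|\xi|_p^{-1/\tau}(\ln\ln|\xi|_p)^{-A}$ is attained if and only if $A\le1$. For all $m,n,\tau$, we construct measures that have optimal decay and are upper regular at the Hausdorff dimension. They satisfy the endpoint Stein--Tomas inequality, and no measure on the set satisfies an $L^2$ restriction inequality in a larger range. We also construct explicit Salem sets of every dimension in $\KK^d$, for every ultrametric local field $\KK$, and we prove the decay criterion over $\RR$. These results sharpen theorems of Fraser and Hambrook, Kaufman, and Fraser and Nguyen.
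\end{abstract}

\section{Introduction}

\subsection{Basic Notation}

Fix a prime $p$, positive integers $m,n$, and a real number $\tau>(m+n)/m$. The maximum norms on $\RR^d$ and $\QQ_p^d$ are written $|x|$ and $|x|_p$, and $B(x,\rho)$ is a closed ball. Matrices of size $m\times n$ are treated as vectors with $mn$ coordinates. For a set $A$, we write $|A|$ for its Haar measure and $\#A$ for its cardinality. Measures are finite and Borel. A measure is \emph{supported on} $A$ if its support is a compact subset of $A$. Constants implied by $\lesssim$ and $\approx$ may depend on fixed data, such as $p,m,n,\tau$, a given measure, or a given decay rate. They never depend on a scale, a point, or a frequency.

\subsection{Fourier Decay: The Real Setting}

The Fourier dimension of a set $A$ in $\RR^d$ is the supremum of those $s\in[0,d]$ for which some probability measure supported on $A$ has $|\widehat\mu(\xi)|\lesssim|\xi|^{-s/2}$. It is at most the Hausdorff dimension, and $A$ is a Salem set when the two agree. The definitions and the inequality carry over to any local field; see \cite{LL} for $\QQ_p^d$.

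The basic explicit examples come from the sets
$$
W_\infty(m,n,\tau)=\{x\in[-1,1]^{mn}: |xq-r|\le\max(|q|,|r|)^{1-\tau}\text{ for infinitely many }(q,r)\in\ZZ^n\times\ZZ^m\}.
$$
Kaufman \cite{K} showed that $W_\infty(1,1,\tau)$ is a Salem set of dimension $2/\tau$, using a measure with $|\widehat\mu(\xi)|\lesssim|\xi|^{-1/\tau}\ln(1+|\xi|)$. In general the Fourier dimension is $2n/\tau$. The lower bound is due to Hambrook \cite{H} and the upper bound to Hambrook and Yu \cite{HY}; see \cite{CH,HLW} for extensions.

Fraser and Nguyen \cite{FN} asked exactly which rates of decay are possible. For $m=n=1$ they obtained the rate $|\xi|^{-1/\tau}\omega(|\xi|)/g(|\xi|^{1/\tau})$. Here $\omega$ is any function increasing to infinity, and $g$ is a suitably regular, slowly growing function for which $\sum 1/(qg(q))$, taken over primes $q$, diverges. They left open whether this can be improved.

\subsection{Fourier Decay: The $p$-adic Setting}

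The corresponding $p$-adic sets are
$$
W(m,n,\tau)=\{x\in\ZZ_p^{mn}: |xq-r|_p\le\max(|q|,|r|)^{-\tau}\text{ for infinitely many }(q,r)\in\ZZ^n\times\ZZ^m\}.
$$
Write $W(\tau)=W(1,1,\tau)$. The first explicit Salem sets in $\QQ_p$ were found in \cite{FH}.

\begin{thm}[Fraser--Hambrook]\label{FH thm}
The set $W(\tau)$ is a Salem set of dimension $2/\tau$. It supports a probability measure with $|\widehat\mu(\xi)|\lesssim|\xi|_p^{-1/\tau}\ln^2(1+|\xi|_p)$ for $|\xi|_p>1$.
\end{thm}

Our first result replaces this estimate by a necessary and sufficient condition. By a \emph{decay rate} we mean any non-increasing function $\Theta:[1,\infty)\to(0,\infty)$.

\begin{thm}\label{thm 0}
Let $\Theta$ be a decay rate. The set $W(\tau)$ supports a probability measure with
\begin{equation}\label{decay}
|\widehat\mu(\xi)|\lesssim\Theta(|\xi|_p)\quad\text{whenever }|\xi|_p>1
\end{equation}
if and only if $\sum_{\ell\ge1}\Theta(p^\ell)p^{\ell/\tau}/\ell=\infty$.
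\end{thm}

So, for large $\xi$, the factor $\ln^2(1+|\xi|_p)$ in Theorem \ref{FH thm} can be replaced by $(\ln\ln|\xi|_p)^{-1}$, but not by $(\ln\ln|\xi|_p)^{-1-\epsilon}$.

\subsection{Multiple Dimensions}

By a theorem of Abercrombie \cite{A}, the Hausdorff dimension of $W(m,n,\tau)$ is
\begin{equation}\label{alpha}
\alpha=m(n-1)+(m+n)/\tau.
\end{equation}
Fraser and Hambrook \cite{FH} gave the decay bound $|\xi|_p^{-n/\tau}\ln^{n+1}(1+|\xi|_p)$ for this set and asked for its Fourier dimension. Theorem \ref{thm 0} is a special case of our main theorem, which we now state. Put
$$
\kappa_\ell=\ell\quad\text{if }n=1,\qquad\qquad\kappa_\ell=1\quad\text{if }n\ge2.
$$

\begin{thm}\label{thm 1}
Let $\Theta$ be a decay rate, and consider the series
\begin{equation}\label{series}
\sum_{\ell=1}^\infty\frac{\Theta(p^\ell)\,p^{n\ell/\tau}}{\kappa_\ell}.
\end{equation}
\begin{itemize}
\item[(a)] If it diverges, then $W(m,n,\tau)$ supports a probability measure satisfying \eqref{decay}.
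\item[(b)] If it converges, then $\mu(W(m,n,\tau))=0$ for every measure $\mu$ on $\QQ_p^{mn}$ satisfying \eqref{decay}.
\end{itemize}
In particular, $W(m,n,\tau)$ has Fourier dimension $2n/\tau$, and it is a Salem set only when $m=n=1$.
\end{thm}

For $n\ge2$, the rate $|\xi|_p^{-n/\tau}(\ln|\xi|_p)^{-A}$ is therefore attained exactly when $A\le1$.

\subsection{Upper Regularity and Fourier Restriction}

Consider the restriction inequality
\begin{equation}\label{restriction}
\Big(\int|\widehat f|^2\,d\mu\Big)^{1/2}\lesssim\|f\|_s\qquad\forall f\in L^1(\QQ_p^{mn})\cap L^s(\QQ_p^{mn}).
\end{equation}
For $m=n=1$, the measure in \cite{FH} has $\mu(B(x,\rho))\lesssim\rho^{2/\tau}\ln^2(1+\rho^{-1})$ for small $\rho$, and it satisfies \eqref{restriction} for $s<1+1/(2\tau-3)$. Upper regularity for matrices is posed there as a problem. For $n=1<m$ the exponent $\alpha$ is reported only when $\tau>2+1/m-1/m^2$, and the case $n\ge2$ is left open. We obtain the best exponents in all cases.

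\begin{thm}\label{thm 2}
Let $\alpha$ be as in \eqref{alpha}, and let $s_0=1+n/(2m(\tau-1)-n)$.
\begin{itemize}
\item[(a)] If \eqref{series} diverges and $t^{n/\tau}\Theta(t)$ is non-increasing, then $W(m,n,\tau)$ supports a probability measure that satisfies both \eqref{decay} and
\begin{equation}\label{regular}
\mu(B(x,\rho))\lesssim\rho^\alpha\quad\text{for all $x$ and all $\rho>0$}.
\end{equation}
This applies in particular to $\Theta(t)=t^{-n/\tau}$.
\item[(b)] The measures in (a) satisfy \eqref{restriction} for $1\le s\le s_0$.
\item[(c)] If any measure $\mu$ satisfies \eqref{restriction} for some $s>s_0$, then $\mu(W(m,n,\tau))=0$.
\end{itemize}
\end{thm}

\subsection{Other Local Fields}

Papadimitropoulos \cite{P} constructed random Salem sets in every ultrametric local field. The existence of Salem sets of every dimension in $\QQ_p^d$, $d\ge2$, is another problem from \cite{FH}. By Theorem \ref{thm 1}, the matrix sets do not solve it. Our construction does, once it is combined with the number field method of \cite{FH2,FHR2}. We normalize the absolute value of a local field so that multiplication by $x$ scales Haar measure by $|x|$.

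\begin{thm}\label{thm 3}
Let $\KK$ be an ultrametric local field, let $d\ge1$, and let $\alpha$ be any number in $(0,d)$. There is an explicit Salem set of dimension $\alpha$ in $\KK^d$. It supports a probability measure with $\mu(B(x,\rho))\lesssim\rho^\alpha$ and $|\widehat\mu(\xi)|\lesssim|\xi|^{-\alpha/2}$.
\end{thm}

Finally, we answer the question of Fraser and Nguyen for power approximation functions and doubling decay rates. The factor $\omega$ can be removed, and the divergence condition is necessary.

\begin{thm}\label{thm 4}
Let $\Theta$ be a decay rate with $\Theta(t)\lesssim\Theta(2t)$. The set $W_\infty(m,n,\tau)$ supports a probability measure with $|\widehat\mu(\xi)|\lesssim\Theta(|\xi|)$ for $|\xi|\ge1$ if and only if \eqref{series}, with $p=2$, diverges.
\end{thm}

\subsection{Problems for Future Study}

\begin{prob}
Extend Theorem \ref{thm 1} to arbitrary monotone approximation functions, and to matrices over every ultrametric local field.
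\end{prob}

\begin{prob}
Prove the real analogue of Theorem \ref{thm 2}. Over $\RR$ we treat only Fourier decay.
\end{prob}

\subsection{Structure of the Paper}

Section \ref{prelim} collects the Fourier analysis we use. Section \ref{construction} constructs the measures, and Section \ref{converse} proves that faster decay is impossible. Section \ref{res} treats restriction. Theorems \ref{thm 3} and \ref{thm 4} are proved in Sections \ref{salem} and \ref{real}.

\subsection{Remarks on the Proofs}

As in \cite{K,FH}, our measures are infinite products of densities concentrated near rational points with prime denominators. As in \cite{FN}, each factor is a weighted average over many scales. We make the total weight of each factor so large that multiplying by it costs nothing. No result of \cite{FH} is used. In particular, we avoid the reduction in Section 3.1 of its arXiv version, which takes a weak limit of measures whose supports are not nested. Since $W(\tau)$ is not closed, such a limit need not be supported on $W(\tau)$.

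The main difficulty in Theorem \ref{thm 2} is that the subspaces $\{x:xq=r\}$ cluster when $mn>1$, and deleting the clusters could destroy the Fourier decay. We keep only small pieces of these subspaces, centered at matrices $x$ for which $Px$ has rank one modulo a prime $P$. The centers are selected by conditions that are invariant under multiplication by $\FF_P^\times$. This invariance alone gives the cancellation we need.

The Borel--Cantelli argument for Theorem \ref{thm 1}(b) follows Hambrook and Yu \cite{HY}. For $n=1$ it misses the truth by a logarithm. We recover the logarithm by grouping the denominators under few common multiples (Lemma \ref{cover}). Erd\H{o}s and Spencer \cite{ES} studied the same covering problem with multipliers of bounded size. Theorem \ref{thm 2}(c) uses arithmetic progressions as Knapp examples, an idea from \cite{HL,FHR}. Theorem \ref{thm 2}(b) follows from (a) by the argument of Mockenhaupt \cite{Mo} and Mitsis \cite{Mi}, with the endpoint method of Bak and Seeger \cite{BS}.

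\section{Fourier Analysis on $\QQ_p^d$}\label{prelim}

\subsection{Basic Properties}

See \cite{T} for the facts in this subsection. Let $e(z)=e^{2\pi iz}$. Let $\chi$ be the character of $\QQ_p$ that is trivial on $\ZZ_p$ and equals $e(z)$ for $z\in\ZZ[1/p]$. We set $\widehat\mu(\xi)=\int\chi(\xi\cdot x)\,d\mu(x)$, and likewise for functions, with $|\ZZ_p^d|=1$. On $\RR^d$ we use $e(\xi\cdot x)$ instead.

The Fourier transform of the normalized Haar measure of a compact subgroup is the indicator function of its annihilator. The annihilator of $B(0,p^{-\ell})$ is $B(0,p^\ell)$. If $F$ is an integrable function on $\ZZ_p^d$, then $\widehat F$ is $\ZZ_p^d$-periodic, and for $x\in\ZZ_p^d$ and $\ell\ge0$,
\begin{equation}\label{ball}
\int_{B(x,p^{-\ell})}F=p^{-d\ell}\sum_{\xi\in p^{-\ell}\ZZ_p^d/\ZZ_p^d}\widehat F(\xi)\chi(-\xi\cdot x).
\end{equation}
A \emph{density of level $L$} is a non-negative function on $\ZZ_p^d$ that has integral $1$ and is constant on balls of radius $p^{-L}$. Its Fourier transform vanishes for $|\xi|_p>p^L$.

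\subsection{A Summation Formula}

In each dimension $d$, fix a smooth function $w$ on $\RR^d$ that is positive on $(-1,1)^d$, vanishes elsewhere, and satisfies $\sum_{j\in\ZZ^d}w(x+j)=1$. Then $w\le1$ and $\int w=1$. Since $\widehat w$ decays rapidly,
\begin{equation}\label{w sums}
\sum_{\zeta\in\xi+\ZZ^d}|\widehat w(\zeta)|\ln(2+|\zeta|)\lesssim1,\qquad
\sum_{0\ne k\in\ZZ^d}|\widehat w(\lambda k)|\lesssim\lambda^{-d}\qquad\forall\xi\in\RR^d,\ \lambda>0.
\end{equation}
For $S\subseteq\QQ^d/\ZZ^d$, let $\widetilde S$ be its preimage in $\QQ^d$. We view rational points both in $\RR^d$ and in $\QQ_p^d$.

\begin{lem}\label{poisson}
Let $P\ne p$ be prime, and let $S\subseteq P^{-1}\ZZ^d/\ZZ^d$ be invariant under multiplication by $\FF_P^\times$. If $N=p^L$ and $\xi\in N^{-1}\ZZ^d$, then
$$
\sum_{x\in\widetilde S}w(x)\chi(\xi\cdot x)=\sum_{\eta\in N\xi+N\ZZ^d}\widehat w(\eta/N)\sum_{y\in S}e(\eta\cdot y).
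$$
\end{lem}

\begin{proof}
Choose integers $u,v$ with $uP+vN=1$. For $k\in\ZZ$ we have $k/(NP)=ku/N+kv/P$ and $kv/P\in\ZZ_p$. Hence $\chi(\xi\cdot x)=e(\xi\cdot x)e(-vN\xi\cdot x)$ for $x\in P^{-1}\ZZ^d$. The second factor is $\ZZ^d$-periodic in $x$. By Poisson summation and $vN\equiv1\pmod P$, the sum over a coset $y+\ZZ^d$ is
$$
\sum_{j\in\ZZ^d}\widehat w(\xi+j)e(-j\cdot y)e(-vN\xi\cdot y)=\sum_{j\in\ZZ^d}\widehat w(\xi+j)e(-vN(\xi+j)\cdot y).
$$
Now sum over $y\in S$, and note that $y\mapsto-vy$ permutes $S$.
\end{proof}

\section{Proof of Theorems \ref{thm 1}(a) and \ref{thm 2}(a)}\label{construction}

\subsection{Reduction}

The following proposition reduces both statements to a construction at a single scale.

\begin{prop}\label{reduction}
Let $0<\alpha<d$ and $\beta,\gamma,C>0$. Let either $\kappa_L=1$ for all $L$, or $\kappa_L=L$ for all $L$. Suppose that for each large $L$ there is a density $F_L$ of level $L$ such that
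\begin{align}
|\widehat{F_L}(\xi)|&\lesssim\kappa_Lp^{-\beta L}&&\text{for }|\xi|_p>1,\label{F1}\\
\int_{B(x,p^{-\ell})}F_L&\lesssim L^Cp^{-d\ell}+Lp^{-\alpha\ell}p^{-\gamma(L-\ell)}&&\text{for }x\in\ZZ_p^d,\ 0\le\ell\le L.\label{F2}
\end{align}
Let $\Theta$ be a decay rate with $\sum_L\Theta(p^L)p^{\beta L}/\kappa_L=\infty$. Then $\limsup_L\supp F_L$ supports a probability measure satisfying \eqref{decay}. If $t^\beta\Theta(t)$ is non-increasing, the measure can be chosen to satisfy \eqref{regular} too.
\end{prop}

\begin{proof}
Write $\theta_L=\Theta(p^L)$ and $g_L=p^{\beta L}/\kappa_L$. We may assume $\theta_L\to0$, since otherwise we can replace $\Theta(t)$ by $t^{-\beta}$.

\emph{Step 1: Weights.} We choose $c_L\ge0$ such that
\begin{equation}\label{R1}
\sum_Lc_L=\infty,\qquad\sum_Lc_L|\widehat{F_L}(\xi)|\lesssim\Theta(|\xi|_p)\quad\text{for }|\xi|_p>1.
\end{equation}
When $|\xi|_p=p^\ell$, the second sum is $\lesssim\sum_{L\ge\ell}c_L/g_L$, by \eqref{F1}.

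For the first assertion take $c_L=(\theta_L-\theta_{L+1})g_L$. Then $\sum_{L\ge\ell}c_L/g_L=\theta_\ell$. Also $\sum_{\ell\le L}g_\ell\lesssim g_L$, so
$$
\infty=\sum_\ell\theta_\ell g_\ell=\sum_L(\theta_L-\theta_{L+1})\sum_{\ell\le L}g_\ell\lesssim\sum_Lc_L.
$$

For the second assertion take $c_L=\min(\theta_Lg_L,1/L)$. Then $\sum_{L\ge\ell}c_L/g_L\le\sum_{L\ge\ell}\theta_L\lesssim\theta_\ell$. The sequence $\theta_Lg_L$ is non-increasing with divergent sum, so $\sum c_L=\infty$ by Cauchy condensation. For these weights we claim in addition that every ball $B\subseteq\ZZ_p^d$ of radius $p^{-\ell}$ satisfies
\begin{equation}\label{R2}
\sum_Lc_L\Big(\int_BF_L-|B|\Big)_+\lesssim p^{-\alpha\ell}.
\end{equation}
Since $c_L\le1/L$, it is enough to bound the positive part by a constant times $Lp^{-\alpha\ell}p^{-\gamma'|L-\ell|}$ for some fixed $\gamma'>0$.

Case: $\ell\le\min(L,\beta L/(2\alpha))$. By \eqref{ball} and \eqref{F1}, it is $\lesssim Lp^{-\beta L}\le Lp^{-\alpha\ell}p^{-\beta L/2}$.

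Case: $\beta L/(2\alpha)<\ell\le L$. Use \eqref{F2} and $L^Cp^{-d\ell}\le p^{-\alpha\ell}L^Cp^{-(d-\alpha)\beta L/(2\alpha)}$.

Case: $\ell>L$. At radius $p^{-L}$, \eqref{F2} gives $F_L\lesssim Lp^{(d-\alpha)L}$. So $\int_BF_L\lesssim Lp^{-\alpha\ell}p^{-(d-\alpha)(\ell-L)}$.

\emph{Step 2: The product.} Put $f_0=1$ on $\ZZ_p^d$. Suppose $f_{k-1}\ge0$ has been defined and is constant on balls of radius $p^{-M}$. Choose a finite set $I$ of large indices $L\ge k$, and put
$$
\sigma=\sum_{L\in I}c_L,\qquad G=\sigma^{-1}\sum_{L\in I}c_LF_L,\qquad f_k=f_{k-1}G.
$$
By \eqref{R1}, we can make $\sigma$ as large as we wish. Since $\widehat G(0)=1$,
$$
\widehat{f_k}(\xi)-\widehat{f_{k-1}}(\xi)=\sum_{\substack{t\in p^{-M}\ZZ_p^d/\ZZ_p^d\\|\xi-t|_p>1}}\widehat{f_{k-1}}(t)\widehat G(\xi-t).
$$
If $|\xi|_p>p^M$, then $|\xi-t|_p=|\xi|_p$, so $|\widehat G(\xi-t)|\lesssim\Theta(|\xi|_p)/\sigma$. If $|\xi|_p\le p^M$, we use $|\widehat G(\xi-t)|\lesssim\Theta(1)/\sigma$ and $\Theta(p^M)>0$. In either case,
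$$
|\widehat{f_k}(\xi)-\widehat{f_{k-1}}(\xi)|\le C_k\sigma^{-1}\Theta(\max(1,|\xi|_p)),
$$
where $C_k$ depends on $f_{k-1}$ but not on $I$. Next, a ball $B$ of radius $p^{-\ell}\le1$ splits into at most $p^{dM}$ balls on which $f_{k-1}$ is constant. So when \eqref{R2} holds, we may enlarge $C_k$ to get
$$
\int_Bf_k\le\int_Bf_{k-1}+C_k\sigma^{-1}p^{-\alpha\ell}.
$$
Choose $I$ so that $C_k\sigma^{-1}\le2^{-k-1}\min(1,1/\Theta(1))$.

Now sum these estimates over $k$. We get $1/2\le\int f_k\le3/2$, and the measures $f_k\,dx$ satisfy \eqref{decay} uniformly in $k$. When \eqref{R2} holds, they also satisfy \eqref{regular} uniformly. Let $\mu$ be a weak limit of a subsequence, normalized to have mass $1$. Both bounds pass to $\mu$, because characters and indicator functions of balls are continuous. The sets $\supp f_k$ are compact and nested, so each contains $\supp\mu$. Hence each point of $\supp\mu$ lies in $\supp F_L$ for infinitely many $L$.
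\end{proof}

\subsection{Construction of the Densities}\label{densities}

Let $d=mn$ and let $L$ be large. Define
$$
N=p^L,\qquad H=N^{1/\tau}/n,\qquad X=H^nL/\kappa_L,\qquad
T=\begin{cases}H&\text{if }n=1,\\HL^{1/(n-1)}&\text{if }n\ge2.\end{cases}
$$
In both cases $HT^{n-1}=X$. Let $\II$ be the set of pairs $(q,P)$, where $P$ is a prime in $(X/2,X]$ and $q$ is as follows.
\begin{itemize}
\item If $n=1$, then $q=P$.
\item If $n\ge2$, then $q\in\ZZ^n$ is any primitive vector with $H/2<|q|\le H$ whose first non-zero coordinate is positive.
\end{itemize}
In both cases $|q|_p=1$ and $H/2<|q|\le H$. There are $\approx X/L$ choices of $P$. When $n\ge2$ there are $\approx H^n$ choices of $q$.

Fix $(q,P)\in\II$, and let $q^\perp=\{b\in\FF_P^n:b\cdot q=0\}$. This is all of $\FF_P$ when $n=1$. For non-zero $a\in\FF_P^m$ and non-zero $b\in q^\perp$, define the lattices
$$
\Lambda_a=\{v\in\ZZ^m:v\bmod P\in\FF_Pa\},\qquad\Gamma_b=\{u\in\ZZ^n:b\cdot u=0\text{ in }\FF_P\}.
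$$
Call $a$ \emph{good} if $\Lambda_a$ has no non-zero vector with $|v|\le P^{1-1/m}/6$. Call $b$ \emph{good} if every $u\in\Gamma_b$ with $|u|\le T/200$ belongs to $\ZZ q$. Both properties are invariant under multiplication by $\FF_P^\times$. Let
$$
S_{q,P}=\{ab^\top/P: a\text{ and }b\text{ good}\}\subseteq P^{-1}\ZZ^{mn}/\ZZ^{mn},\qquad Z=\sum_{(q,P)\in\II}\#S_{q,P}.
$$
If $x\in\widetilde S_{q,P}$ comes from $(a,b)$, then $\{u\in\ZZ^n:xu\in\ZZ^m\}=\Gamma_b$. In particular, $xq\in\ZZ^m$.

We need three lemmas, which are proved in Sections \ref{pf count}--\ref{pf sep}.

\begin{lem}\label{count}
At least a third of the elements of $\FF_P^m$ are good, and so are at least a third of the elements of $q^\perp$. If $b$ is good, then $\Gamma_b$ contains $n$ linearly independent vectors of norm at most $C_0T$, where $C_0=200^n$.
\end{lem}

Each element of $S_{q,P}$ comes from exactly $P-1$ pairs $(a,b)$. So $\#S_{q,P}\approx X^{m-1}\#q^\perp$ for every $(q,P)$, and for all $n\ge1$,
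\begin{equation}\label{Z}
Z\approx H^nX^{m+n-1}/L.
\end{equation}

\begin{lem}\label{expsum}
For every non-zero $\eta\in\ZZ^{mn}$,
$$
\frac1Z\sum_{(q,P)\in\II}\Big|\sum_{y\in S_{q,P}}e(\eta\cdot y)\Big|\lesssim\kappa_LH^{-n}\ln(2+|\eta|/N).
$$
\end{lem}

Let $J$ be the least integer with $p^J\ge12nC_0X^{1/m}T$.

\begin{lem}\label{separation}
The balls $B(x,p^{-J})$, indexed by the triples $(q,P,x)$ with $(q,P)\in\II$, $x\in\widetilde S_{q,P}$ and $|x|\le1$, are pairwise disjoint.
\end{lem}

From \eqref{Z} and $T^{n-1}=X/H$ we get
\begin{equation}\label{J}
p^{mJ}\approx XT^m\le L^{m+1}H^{m+n},\qquad Z^{-1}p^{m(n-1)J}\approx LH^{-m-n}.
\end{equation}
Since $m\tau>m+n$, the first estimate shows that $J\le L$. Define the subgroups
$$
Y_q=\{y\in\ZZ_p^{mn}:|y|_p\le p^{-J},\ |yq|_p\le p^{-L}\}
$$
and the function
$$
F_L=\frac1Z\sum_{(q,P)\in\II}\ \sum_{x\in\widetilde S_{q,P}}w(x)\frac{\one_{x+Y_q}}{|Y_q|}.
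$$
The integer translates of $w$ sum to $1$, so $F_L$ is a density of level $L$. We now check its support and the hypotheses of Proposition \ref{reduction}.

\emph{Support.} Let $z\in x+Y_q$ with $x\in\widetilde S_{q,P}$ and $|x|\le1$. Put $r=xq\in\ZZ^m$. Then $\max(|q|,|r|)\le nH$ and $|zq-r|_p\le p^{-L}=(nH)^{-\tau}$. Since $|q|>H/2$ tends to infinity with $L$, we have $\limsup_L\supp F_L\subseteq W(m,n,\tau)$.

\emph{Fourier decay.} It suffices to consider $\xi\in N^{-1}\ZZ^d\setminus\ZZ^d$. The Fourier transform of $|Y_q|^{-1}\one_{x+Y_q}$ at $\xi$ is $\chi(\xi\cdot x)$ times a factor in $\{0,1\}$ that does not depend on $x$. Lemma \ref{poisson}, Lemma \ref{expsum} and \eqref{w sums} give
$$
|\widehat{F_L}(\xi)|\le\sum_{\eta\in N\xi+N\ZZ^d}|\widehat w(\eta/N)|\,\frac1Z\sum_{(q,P)\in\II}\Big|\sum_{y\in S_{q,P}}e(\eta\cdot y)\Big|\lesssim\kappa_LH^{-n}.
$$
This is \eqref{F1} with $\beta=n/\tau$.

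\emph{Regularity.} Let $B$ be a ball of radius $p^{-\ell}$, and suppose first that $J\le\ell\le L$. Since $|q|_p=1$, the map $y\mapsto yq$ sends $p^\ell\ZZ_p^{mn}$ onto $p^\ell\ZZ_p^m$. Hence $|Y_q\cap B(0,p^{-\ell})|=p^{-m(n-1)\ell-mL}$. By Lemma \ref{separation}, at most one term of $F_L$ is non-zero on $B$. So \eqref{J} gives
$$
\int_BF_L\le Z^{-1}p^{-m(n-1)(\ell-J)}\approx LH^{-m-n}p^{-m(n-1)\ell}\approx Lp^{-\alpha\ell}p^{-(m+n)(L-\ell)/\tau}.
$$
If $\ell<J$, then $B$ is a union of $p^{d(J-\ell)}$ balls of radius $p^{-J}$, and
$$
\int_BF_L\le Z^{-1}p^{d(J-\ell)}\approx LH^{-m-n}p^{mJ}p^{-d\ell}\lesssim L^{m+2}p^{-d\ell}.
$$
This proves \eqref{F2}. Theorems \ref{thm 1}(a) and \ref{thm 2}(a) now follow from Proposition \ref{reduction}.

\subsection{Proof of Lemma \ref{count}}\label{pf count}

\begin{proof}
Let $V=P^{1-1/m}/6$. There are at most $(3V)^m\le P^{m-1}/2$ non-zero integer vectors with $|v|\le V$. Each is non-zero modulo $P$, so it lies in $\Lambda_a$ for exactly $P-1$ values of $a$. Thus at least $P^m/2-1\ge P^m/3$ values of $a$ are good.

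If $n=1$, then $\Gamma_b=\ZZ q$ for every $b\ne0$, and the remaining claims are clear. Let $n\ge2$ and put $U=T/200$. For large $L$ we have $U\ge H$. If $|u|\le U$, the coset $u+\ZZ q$ contains at least $U/H$ vectors of norm at most $2U$. So the number of such cosets is at most
$$
(5U)^nH/U=5\cdot40^{1-n}X\le X/8<P/4.
$$
Suppose $|u|\le U$ and $u\notin\ZZ q$. As $q$ is primitive, some $2\times2$ minor of $(u,q)$ is non-zero. Its size is at most $2UH\le X/100<P$. Hence $u$ and $q$ are independent modulo $P$, and the coset $u+\ZZ q$ rules out at most $P^{n-2}$ elements of $q^\perp$. Therefore at least $\frac34P^{n-1}-1\ge\frac13P^{n-1}$ values of $b$ are good.

For good $b$, the successive minima of $\Gamma_b$ satisfy $\lambda_1=|q|>H/2$ and $\lambda_i>U$ for $i\ge2$. The lattice $\Gamma_b$ has determinant $P$, so Minkowski's second theorem gives $\lambda_1\cdots\lambda_n\le P$. Hence $\lambda_n\le2X/(HU^{n-2})\le C_0T$.
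\end{proof}

\subsection{Proof of Lemma \ref{expsum}}

\begin{proof}
Call $(q,P)$ \emph{degenerate} if the bilinear form $a^\top\eta b$ vanishes identically on $\FF_P^m\times q^\perp$.

Suppose $(q,P)$ is not degenerate. The mean of $e(\eta\cdot y)$ over $S_{q,P}$ equals the mean of $e(a^\top\eta b/P)$ over the good pairs $(a,b)$. We may replace $a$ by $ta$ and average over $t\in\FF_P^\times$. This turns each term into $1$ if $a^\top\eta b=0$, and into $-1/(P-1)$ otherwise. A non-zero bilinear form vanishes on a proportion at most $2/P$ of all pairs. By Lemma \ref{count}, it vanishes on a proportion at most $18/P$ of the good pairs. So the mean is $O(1/X)$.

The sets $S_{q,P}$ have comparable sizes, and $L/X=\kappa_LH^{-n}$. It therefore remains to show that the proportion of degenerate pairs in $\II$ is $\lesssim(L/X)\ln(2+|\eta|/N)$. We use the fact that a non-zero integer of size at most $2H|\eta|$ has $\lesssim\ln(2+|\eta|/N)$ prime factors greater than $X/2$.

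If $n=1$, degeneracy means that $P$ divides every entry of $\eta$, and the bound follows.

If $n\ge2$, fix a non-zero row $\eta_i$ of $\eta$. Degeneracy implies that $P$ divides every $2\times2$ minor of $(\eta_i,q)$. At most one $q$ is parallel to $\eta_i$, and it accounts for a proportion $\lesssim H^{-n}=L/X$ of $\II$. For every other $q$, some minor is a non-zero integer of size at most $2H|\eta|$. This leaves $\lesssim\ln(2+|\eta|/N)$ of the $\approx X/L$ primes $P$.
\end{proof}

\subsection{Proof of Lemma \ref{separation}}\label{pf sep}

\begin{proof}
Suppose the triples $(q,P,x)$ and $(q',P',x')$ come from good pairs $(a,b)$ and $(a',b')$, and that $|x-x'|_p\le p^{-J}$. Let $u\in\Gamma_{b'}$ with $|u|\le C_0T$, and put $v=P(x-x')u$. We have $x'u\in\ZZ^m$ and $Pxu\equiv(b\cdot u)a\pmod P$, so $v\in\Lambda_a$. Also $p^J$ divides $v$, and $p$ is invertible modulo $P$. Hence $p^{-J}v\in\Lambda_a$. But
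$$
|p^{-J}v|\le2nC_0TPp^{-J}\le P^{1-1/m}/6,
$$
so $v=0$ because $a$ is good. By Lemma \ref{count}, such vectors $u$ span $\QQ^n$. Hence $x=x'$.

The matrix $x$ determines its denominator $P$ and the lattice $\Gamma_b$. So $P=P'$ and $q'\in\Gamma_b$. If $n=1$, we are done. If $n\ge2$, then $|q'|\le H\le T/200$, so $q'\in\ZZ q$. Our normalization then forces $q'=q$.
\end{proof}

\section{Proof of Theorem \ref{thm 1}(b)}\label{converse}

\subsection{Reduction}\label{limsup sec}

In this section and the next, put $N=p^L$ and $H=p^{(L+1)/\tau}$. For $q\in\ZZ^n$ and $R\ge1$, define
$$
A_L(q,R)=\{x\in\ZZ_p^{mn}:|xq-r|_p\le p^{-L}\text{ for some }r\in\ZZ^m\text{ with }|r|\le R\}.
$$
Let $A_L$ be the union of the sets $A_L(q,H)$ over all $q$ with $|q|\le H$ and $|q|_p=1$. We claim that
\begin{equation}\label{limsup}
W(m,n,\tau)\subseteq\limsup_LA_L.
\end{equation}

Let $x\in W(m,n,\tau)$, and let $(q,r)$ be a solution of the defining inequality with height $h=\max(|q|,|r|)\ge2$. Write $(q,r)=g(q',r')$ with $g\ge1$ and $(q',r')$ primitive. Then
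$$
|xq'-r'|_p\le gh^{-\tau}\le\min\big((h/g)^{-\tau},h^{1-\tau}\big)<1.
$$
So $(q',r')$ is also a solution. Moreover $|q'|_p=1$, since otherwise $p$ would divide both $q'$ and $r'$. If only finitely many pairs $(q',r')$ arise, then one of them arises from arbitrarily large $h$. For that pair $xq'=r'$, so all its multiples are solutions. In either case there are infinitely many solutions with $|q|_p=1$. Such a solution with height in $[p^{L/\tau},p^{(L+1)/\tau})$ puts $x$ in $A_L$. This proves \eqref{limsup}.

By the Borel--Cantelli lemma, it now suffices to show that $\sum_L\mu(A_L)<\infty$.

\subsection{The Measure of $A_L$}\label{AL}

We may replace $\mu$ by its restriction to $\ZZ_p^{mn}$. Indeed, this averages $\widehat\mu$ over cosets of $\ZZ_p^{mn}$, and so it preserves \eqref{decay}. Put
$$
\theta_L^*=\sum_{\ell=1}^Lp^{-m(L-\ell)}\Theta(p^\ell).
$$
Since $n/\tau<m$ and $\kappa_L$ is non-decreasing, the convergence of \eqref{series} implies
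\begin{equation}\label{star}
\sum_L\theta_L^*\,p^{nL/\tau}/\kappa_L<\infty.
\end{equation}
We use two lemmas, proved in Sections \ref{pf one} and \ref{pf cover}.

\begin{lem}\label{one q}
If $|q|_p=1$ and $R\ge1$, then $\mu(A_L(q,R))\lesssim(R/N)^m+\theta_L^*$, uniformly in $q$, $R$ and $L$.
\end{lem}

\begin{lem}\label{cover}
Let $\epsilon>0$. For large $H$ there is a set $\DD$ of $O_\epsilon(H/\ln H)$ positive integers such that every positive integer $q\le H$ divides some $D\in\DD$ with $D\le qH^\epsilon$.
\end{lem}

If $n\ge2$, Lemma \ref{one q} gives $\mu(A_L)\lesssim H^{m+n}N^{-m}+H^n\theta_L^*$. This is summable, by $m\tau>m+n$ and \eqref{star}.

If $n=1$, choose $\epsilon>0$ with $1+m(1+\epsilon)<m\tau$. Take $\DD$ from Lemma \ref{cover}, and remove all factors of $p$ from its elements. The covering property still holds for $q$ prime to $p$. If $q$ divides $D$ and $D\le|q|H^\epsilon$, then multiplying by $D/q$ shows that $A_L(q,H)\subseteq A_L(D,H^{1+\epsilon})$. Hence
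$$
\mu(A_L)\lesssim\frac HL\Big(\big(H^{1+\epsilon}/N\big)^m+\theta_L^*\Big),
$$
which is again summable. This proves Theorem \ref{thm 1}(b).

\subsection{Proof of Lemma \ref{one q}}\label{pf one}

\begin{proof}
The indicator function of $A_L(q,R)$ is at most a constant times
$$
\sum_{r\in\ZZ^m}w\Big(\frac r{2R}\Big)\one_{N\ZZ_p^m}(xq-r)=\Big(\frac{2R}N\Big)^m\sum_{k\in\ZZ^m}\widehat w\Big(-\frac{2Rk}N\Big)\chi\Big(\frac{k\cdot xq}N\Big).
$$
To get this identity, expand $\one_{N\ZZ_p^m}$ in characters modulo $N$ and apply Poisson summation in $r$. Integrating gives
$$
\mu(A_L(q,R))\lesssim(R/N)^m\sum_{k\in\ZZ^m}|\widehat w(2Rk/N)|\,|\widehat\mu(kq^\top/N)|.
$$
If $|k|_p=p^{-j}$ with $0\le j<L$, then $|kq^\top/N|_p=p^{L-j}$. By \eqref{w sums} with $\lambda=2Rp^j/N$, these $k$ contribute $\lesssim p^{-mj}\Theta(p^{L-j})$. In the same way, the non-zero $k\in N\ZZ^m$ contribute $\lesssim N^{-m}$. The term $k=0$ contributes $\lesssim(R/N)^m$.
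\end{proof}

\subsection{Proof of Lemma \ref{cover}}\label{pf cover}

\begin{proof}
It suffices to assume $\epsilon<1/3$ and to obtain $D\le qH^{12\epsilon}$. Call a positive integer \emph{$y$-rough} if it has no prime factor $\le y$. We use the sieve bound that, for $2\le y\le x$, there are $\lesssim x/\ln y$ such integers up to $x$ (see \cite[Theorem 2.2]{HR}).

Let $z$ and $Y$ be the largest powers of $2$ not exceeding $\epsilon\ln H$ and $H^\epsilon$, respectively. Below, $y,y_1,y_2$ run over the powers of $2$ in $[z,Y)$. Split the primes in $(y,2y]$ greedily into groups whose products are at most $Y^2$ and, with at most one exception, greater than $Y$. Call these products \emph{$y$-blocks}. The product of all primes up to $2y$ is at most $16^y$. So the number of $y$-blocks is $\lesssim1+y/\ln H\lesssim y/\ln H$.

Let $\DD_0$ consist of the following integers:
\begin{itemize}
\item[(i)] the $Y$-rough integers $t\le H$;
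\item[(ii)] the products $\Pi t$, where $\Pi$ is a $y$-block and $t\le H/y$ is $Y$-rough;
\item[(iii)] the products $\Pi_1\Pi_2t$, where $\Pi_i$ is a $y_i$-block, $y_1\le y_2$, and $t\le H/(y_1y_2)$ is $y_2$-rough.
\end{itemize}
For each $y_2$ there are $\lesssim\ln y_2$ values of $y_1$. So the sieve bound gives
$$
\#\DD_0\lesssim\frac H{\ln H}+\sum_y\frac H{\ln^2H}+\sum_{y_1\le y_2}\frac H{\ln^2H\,\ln y_2}\lesssim\frac H{\ln H}.
$$
Every $z$-rough $v\le H$ divides some $D\in\DD_0$ with $D\le Y^4v$. To see this, count the prime factors $\le Y$ of $v$ with multiplicity. If there are none, use (i). If there is one, replace it by its block and use (ii). Otherwise, replace the two smallest by their blocks and use (iii).

It remains to handle the primes up to $z$. For each of them, take its largest power not exceeding $\ln^2H$, and let $U$ be the product of these powers. Chebyshev's bound $\pi(z)\le2z/\ln z$ gives $U\le(\ln H)^{2\pi(z)}\le H^{8\epsilon}$ for large $H$. Call $q\le H$ \emph{exceptional} if it is divisible by a power, exceeding $\ln^2H$, of some prime $\le z$. There are at most $zH/\ln^2H\le H/\ln H$ exceptional $q$. Every other $q\le H$ has the form $uv$, where $u$ divides $U$ and $v$ is $z$-rough. So we can take $\DD$ to be the union of $U\DD_0$ and the set of exceptional integers.
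\end{proof}

\section{Proof of Theorem \ref{thm 2}(b) and (c)}\label{res}

Throughout this section $d=mn$, and $s'$ is the exponent conjugate to $s$. Note that $s_0'=2m(\tau-1)/n$.

\subsection{The Endpoint Inequality}

We give the $p$-adic form of the argument in \cite{BS}. Put $\beta=n/\tau$ and $\delta=d-\alpha$, so that $2/s_0=(\beta+2\delta)/(\beta+\delta)$. The measure $\mu$ satisfies \eqref{regular} and $|\widehat\mu(\xi)|\lesssim|\xi|_p^{-\beta}$.

For $\ell\ge0$ let $\mu_\ell(x)=p^{d\ell}\mu(B(x,p^{-\ell}))$, and let $\mu_{-1}=0$. For $\ell\ge0$ we have $\mu_\ell\lesssim p^{\delta\ell}$ and $\widehat{\mu_\ell}=\widehat\mu\,\one_{B(0,p^\ell)}$. For sets $E,F$ of finite measure, write
$$
I(E,F)=\int_F\int_E\widehat\mu(\xi-\zeta)\,d\xi\,d\zeta=\sum_{\ell\ge0}I_\ell,\qquad
I_\ell=\int\widehat{\one_E}\,\overline{\widehat{\one_F}}\,(\mu_\ell-\mu_{\ell-1})\,dx.
$$
Fourier decay gives $|I_\ell|\lesssim p^{-\beta\ell}|E||F|$. Plancherel's theorem gives $|I_\ell|\lesssim p^{\delta\ell}|E|^{1/2}|F|^{1/2}$. Taking $F=E$ and summing the smaller bound over $\ell$, we get
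$$
\int|\widehat{\one_E}|^2\,d\mu=I(E,E)\lesssim|E|^{2/s_0}.
$$
The same proof applies uniformly to all translates of $\mu$. So the inequality also holds for their averages $\mu_\ell\,dx$. Cauchy--Schwarz and Plancherel now give $|I_\ell|\lesssim p^{\delta\ell/2}|E|^{1/s_0}|F|^{1/2}$. Summing the minimum of this bound and $p^{-\beta\ell}|E||F|$ yields
$$
|I(E,F)|\lesssim|E|^u|F|^v,\qquad u=\vartheta+\frac{1-\vartheta}{s_0},\quad v=\vartheta+\frac{1-\vartheta}2,\quad\vartheta=\frac\delta{2\beta+\delta}.
$$
Here $1/2<v<u<1$ and $u+v=2/s_0$. By symmetry, the bound also holds with $u$ and $v$ exchanged.

Thus the operator with kernel $\widehat\mu(\xi-\zeta)$ has restricted weak types $(1/u,1/(1-v))$ and $(1/v,1/(1-u))$. Since $s_0\le s_0'$, Marcinkiewicz interpolation \cite[Chapter V, \S3]{SW} shows that it is bounded from $L^{s_0}$ to $L^{s_0'}$. This gives \eqref{restriction} for $s=s_0$. Interpolating with the trivial case $s=1$ proves (b).

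\subsection{Optimality}

Suppose $\mu$ satisfies \eqref{restriction} for some $s>s_0$. We use the notation of Section \ref{limsup sec}. Given $q$ with $|q|_p=1$, let $f$ be the indicator function of the union of the cosets
$$
kq^\top/N+\ZZ_p^{mn},\qquad k\in\ZZ^m,\quad|k|\le N/(6mH).
$$
These cosets are distinct, and their number is $M\approx(N/H)^m\approx H^{m(\tau-1)}$. For $x\in A_L(q,H)$, with associated vector $r$, we have $\widehat f(x)=\sum_ke(k\cdot r/N)$. Since $|k\cdot r|/N\le1/6$, the real part of this sum is at least $M/2$. So \eqref{restriction} gives $M^2\mu(A_L(q,H))\lesssim M^{2/s}$. Summing over $q$, we obtain
$$
\mu(A_L)\lesssim H^{\,n-2m(\tau-1)/s'}.
$$
The exponent is negative because $s'<s_0'$. Part (c) follows from \eqref{limsup} and the Borel--Cantelli lemma.

\section{Proof of Theorem \ref{thm 3}}\label{salem}

\subsection{Reduction}

The field $\KK$ is an extension, of some finite degree $k$, of $\KK_0=\QQ_p$ or $\KK_0=\FF_p((t))$ for a prime $p$. Choose a basis to identify $\KK^d$ with $\KK_0^{dk}$. The norm on $\KK^d$ is then comparable to the $k$-th power of the norm on $\KK_0^{dk}$. The two Fourier transforms differ by an invertible $\KK_0$-linear change of frequency. So the theorem for $(\KK,d,\alpha)$ follows from the theorem for $(\KK_0,dk,k\alpha)$, and we may assume $\KK=\KK_0$.

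The proof of Proposition \ref{reduction} uses only the measures, nesting and annihilators of balls. It therefore holds unchanged in $\FF_p((t))^d$. For each large $L$ and some $X\approx p^{\alpha L/2}$, we will construct a density $F_L$ of level $L$ with the following properties.
\begin{itemize}
\item[(i)] It is a convex combination, with coefficients $\lesssim L/X^2$, of normalized indicator functions of balls of radius $p^{-L}$. The centers are at mutual distance $\gtrsim X^{-2/d}$.
\item[(ii)] Outside the unit ball, $|\widehat{F_L}(\xi)|\lesssim L/X$.
\end{itemize}
By (i), a ball of radius $p^{-\ell}$ contains $\lesssim1+X^2p^{-d\ell}$ centers. This gives \eqref{F2} with $\gamma=\alpha$. Property (ii) is \eqref{F1} with $\beta=\alpha/2$ and $\kappa_L=L$. So Proposition \ref{reduction}, with $\Theta(t)=t^{-\alpha/2}$, gives the required measure on $V=\limsup_L\supp F_L$. Each $\supp F_L$ consists of $\lesssim p^{\alpha L}$ balls of radius $p^{-L}$, so $V$ has Hausdorff dimension at most $\alpha$. Hence $V$ is a Salem set of dimension $\alpha$.

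\subsection{Characteristic Zero}

Let $\OO$ be the ring of integers of $\QQ(2^{1/d})$. Use an integral basis to identify $\OO$ with $\ZZ^d$ and the field with $\QQ^d$. Put $N=p^L$ and $X=p^{\alpha L/2}$. By the prime ideal theorem, there are $\approx X/L$ prime ideals $\pp$ with norm in $(X/2,X]$. For large $L$, none of them divides $p$. With sums over these ideals, define
$$
S_\pp=(\pp^{-1}/\OO)\setminus\{0\},\qquad Z=\sum_\pp\#S_\pp\approx X^2/L,\qquad
F_L=\frac1Z\sum_\pp\sum_{x\in\widetilde S_\pp}w(x)N^d\one_{B(x,1/N)}.
$$

The sets $\widetilde S_\pp$ are disjoint. Let $x\in\widetilde S_\pp$ and $x'\in\widetilde S_{\pp'}$ be distinct points of $[-1,1]^d$ with $|x-x'|_p=p^{-j}$. Since $\pp\pp'$ is prime to $p$, the non-zero element $p^{-j}(x-x')$ lies in $(\pp\pp')^{-1}$. The absolute value of its field norm is therefore at least $X^{-2}$. It is also $\lesssim p^{-dj}$. This proves (i).

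Let $0\ne\eta\in\ZZ^d$, and let $\mathfrak d$ be the different. Write $\eta\cdot y=\Tr(\eta^*y)$ with $\eta^*\in\mathfrak d^{-1}$. The sum $\sum_{y\in S_\pp}e(\eta\cdot y)$ equals $-1$ unless $\pp$ divides the integral ideal $\eta^*\mathfrak d$. That ideal is non-zero and has norm $\lesssim|\eta|^d$. So there are $\lesssim\ln(2+|\eta|/N)$ exceptional $\pp$, and each contributes at most $X$. Hence
$$
\frac1Z\sum_\pp\Big|\sum_{y\in S_\pp}e(\eta\cdot y)\Big|\lesssim\frac LX\ln(2+|\eta|/N).
$$
Lemma \ref{poisson} applies to $S_\pp$, with $P$ the rational prime below $\pp$. Together with \eqref{w sums}, it gives (ii).

\subsection{Positive Characteristic}

Let $Q=p^d$. Identify $\FF_p((t))^d$ with $\FF_Q((t))$, keeping the norm with $|t|=1/p$. The characters are $x\mapsto\chi(\xi x)$, where now $\chi(\sum z_it^i)=e(\Tr_{\FF_Q/\FF_p}(z_{-1})/p)$.

Put $M=\lfloor\alpha L/(2d)\rfloor$ and $X=Q^M$. As centers take all fractions $r/q$, where $q\in\FF_Q[t]$ is monic and irreducible of degree $M$, and $r\ne0$ is a polynomial of degree less than $M$. Give them equal weights. There are $\approx X/L$ choices of $q$, and so $\approx X^2/L$ centers. For distinct centers, $rq'-r'q$ is a non-zero polynomial of degree less than $2M$. So their distance exceeds $p^{-2M}=X^{-2/d}$. This proves (i).

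For fixed $q$, the group $\{r/q:\deg r<M\}$ has order $Q^M$ modulo $t^L$. Its annihilator in $t^{-L}\FF_Q[[t]]/\FF_Q[[t]]$ therefore has order $Q^{L-M}$. The annihilator contains the $Q^{L-M}$ elements $kqt^{-L}$ with $\deg k<L-M$, because $\deg(kr)\le L-2$. So it contains nothing else.

Now let $\xi=\eta t^{-L}$, where $\eta\ne0$ is a polynomial of degree less than $L$. The sum $\sum_{r\ne0}\chi(\xi r/q)$ equals $-1$ unless $q$ divides $\eta$. This happens for at most $L/M\lesssim1$ values of $q$, and (ii) follows.

\section{Proof of Theorem \ref{thm 4}}\label{real}

Put $p=2$ and $d=mn$. Extend $\Theta$ to $[0,1]$ by the constant $\Theta(1)$. Fix $A>0$ such that $\Theta(t)\lesssim\lambda^A\Theta(\lambda t)$ for all $t\ge0$ and $\lambda\ge1$.

\subsection{The Divergence Case}

With the notation of Section \ref{densities}, define on $\RR^d$
$$
F_L(x)=\frac1Z\sum_{(q,P)\in\II}\ \sum_{y\in\widetilde S_{q,P}}N^dw(N(x-y)).
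$$
This function is smooth and $\ZZ^d$-periodic, with mean $1$. Suppose $x\in\supp F_L$ and $|x|\le1/2$. Then $|x-y|\le1/N$ for some $y\in\widetilde S_{q,P}$ with $|y|\le1$. The integer vector $r=yq$ satisfies $|xq-r|\le nH/N=(nH)^{1-\tau}\le\max(|q|,|r|)^{1-\tau}$. By Lemma \ref{expsum}, the Fourier coefficients of $F_L$ satisfy
$$
|\widehat{F_L}(\eta)|\lesssim\kappa_LH^{-n}(1+|\eta|/N)^{-A}\qquad\forall\eta\in\ZZ^d\setminus\{0\}.
$$

As in the proof of Proposition \ref{reduction}, with $\beta=n/\tau$, assume $\theta_L\to0$ and take $c_L=(\theta_L-\theta_{L+1})g_L$. Then $\sum c_L=\infty$ and, for $\eta\ne0$,
$$
\sum_Lc_L|\widehat{F_L}(\eta)|\lesssim\sum_{2^L\ge|\eta|}(\theta_L-\theta_{L+1})+\sum_{2^L<|\eta|}\theta_L\,(2^L/|\eta|)^{A+1}\lesssim\Theta(|\eta|).
$$
Here we used the preceding coefficient bound with $A+1$ in place of $A$, which is allowed because $\widehat w$ decays rapidly.

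Start from a smooth probability density $f_0$ supported in $[-1/2,1/2]^d$, and define $\sigma$, $G$ and $f_k=f_{k-1}G$ as before. For $|\eta|\ge1$ we have $|\xi|\le|\eta|(1+|\xi-\eta|)$, so $\Theta(|\eta|)\lesssim(1+|\xi-\eta|)^A\Theta(|\xi|)$. Since $\widehat{f_{k-1}}$ decays rapidly,
$$
|\widehat{f_k}(\xi)-\widehat{f_{k-1}}(\xi)|\le\sum_{\eta\ne0}|\widehat G(\eta)|\,|\widehat{f_{k-1}}(\xi-\eta)|\le C_k\sigma^{-1}\Theta(|\xi|)\qquad\forall\xi\in\RR^d.
$$
Choose $\sigma$ as in Step 2 of that proof. A normalized weak limit of a subsequence of $f_k\,dx$ is then supported on $W_\infty(m,n,\tau)$ and has the required decay.

\subsection{The Convergence Case}

Suppose $|\widehat\mu(\xi)|\lesssim\Theta(|\xi|)$ and \eqref{series} converges. Let $N$, $H$ and $\theta_L^*$ be as in Section \ref{converse}. For $0\ne q\in\ZZ^n$, put
$$
A_L'(q)=\{x\in\RR^{mn}:\dist(xq,\ZZ^m)\le|q|/N\}.
$$
A solution with $2^{L/\tau}\le|q|<H$ puts $x$ in $A'_L(q)$. So every point of $W_\infty(m,n,\tau)$ lies in $\bigcup_{0<|q|\le H}A'_L(q)$ for infinitely many $L$.

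Let $\lambda=2|q|/N$. The indicator function of $A_L'(q)$ is $\lesssim\sum_{r\in\ZZ^m}w((xq-r)/\lambda)$. Poisson summation gives
$$
\mu(A_L'(q))\lesssim\lambda^m+\lambda^m\sum_{k\ne0}|\widehat w(\lambda k)|\,\Theta(|k||q|)\lesssim(|q|/N)^m+\theta_L^*.
$$
For the last step, note that for $1\le\ell\le L$ there are $\lesssim(2^\ell/|q|)^m$ vectors $k$ with $2^{\ell-1}\le|k||q|<2^\ell$. The remaining $k$ contribute $\lesssim\Theta(N)$, by \eqref{w sums}.

If $n\ge2$, sum this bound over $q$. If $n=1$, then $A_L'(q)\subseteq A_L'(D)$ whenever $q$ divides $D$. So we sum instead over the elements $D\le H^{1+\epsilon}$ of the set $\DD$ from Lemma \ref{cover}. In both cases we obtain the summable bounds of Section \ref{AL}. By the Borel--Cantelli lemma, $\mu(W_\infty(m,n,\tau))=0$.

\end{document}
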